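\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof that Injective Labeled Oriented Trees are Aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harlander and Rosebrock proved that the 2-complex of an injective labeled
oriented tree is aspherical. We give a short self-contained proof, in which
relative asphericity tests are replaced by elementary collapses in a covering
space. The same collapses show that the group of every injective labeled
oriented tree is locally indicable.
\end{abstract}

\section{Introduction}

Whitehead asked whether asphericity of a 2-complex is inherited by its
subcomplexes. Labeled oriented trees are a basic test case. They encode
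presentations of Wirtinger type, and by work of Howie \cite{How83} their
asphericity, together with the Andrews--Curtis conjecture, would settle the
question for subcomplexes of finite contractible 2-complexes.

A \emph{labeled oriented tree} (LOT) is a finite tree $\Gamma$ in which every
edge has an orientation and a label, the label being a vertex of $\Gamma$. It
defines a presentation with the vertices as generators and with a relator
$xzy^{-1}z^{-1}$ for each edge from $x$ to $y$ labeled $z$. We write
$K(\Gamma)$ for the standard 2-complex of this presentation and $G(\Gamma)$ for
its group. A LOT is \emph{injective} if different edges have different labels.
A \emph{sub-LOT} is a subtree that contains the labels of all its edges; here
single vertices count as sub-LOTs. A LOT is \emph{prime} if it has at least one
edge and its only proper sub-LOTs are single vertices.

We prove the following theorem of Harlander and Rosebrock
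\cite[Theorems 1.1 and 5.1]{HR17}.

\begin{theorem}\label{main}
If $\Gamma$ is an injective LOT, then $K(\Gamma)$ is aspherical. Moreover,
$G(\Delta)\to G(\Gamma)$ is injective for every sub-LOT $\Delta$ of $\Gamma$.
\end{theorem}

The prime case is due to Huck and Rosebrock \cite{HuR01}, and the difficulty in
general lies in the sub-LOTs. The proof in \cite{HR17} reduces the LOT,
distinguishes cases according to whether maximal sub-LOTs meet, and develops a
relative version of a test of Stallings by surgery on spherical diagrams over
an infinite presentation. A simplified proof, which also gives vertex
asphericity in the absence of edges labeled by their own ends, uses thinning
expansions and a relative weight test \cite{HR21}. Both quote the reorientation
theorem of \cite{HuR01}. A third treatment \cite{HR23} starts from a
description of the link of the vertex of $K(\Gamma)$.

The proof below needs no spherical or relative diagrams, no reductions and no
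amalgamated products, and it does not assume the prime case. We shrink sub-LOTs
to obtain a prime quotient $\Lambda$, and we hang the complexes of these
sub-LOTs on extra edges, called whiskers. In the covering with deck group
$G(\Lambda)$, any finite set of the remaining 2-cells collapses across
whiskers. What is left is a wedge of spaces that are aspherical by induction.
Apart from elementary topology, only van Kampen's lemma is quoted.

Several ingredients are known. Lemma~\ref{trees} is the reorientation theorem
of \cite{HuR01} for prime LOTs. Its interpretation as a case of Edmonds'
branching theorem \cite{Edm} comes from \cite{HR23}, and we prove it by growing
one tree while protecting the other, as Lov\'asz \cite{Lov} does for Edmonds'
theorem. Inverting generators is a device of \cite{HuR95,HR17}.
Lemma~\ref{acyclic} belongs to the classical theory of cycle-free presentations
\cite{Adi,Rem,Ger}, and its proof is a form of Stallings' source and sink
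argument \cite{Sta}. Prime quotients appear in \cite{HR21}. Collapsing finite
subcomplexes of a covering goes back to Corson and Trace \cite{CT}; a relative
version is given in \cite{HR20} and applied to quotients of LOTs in
\cite{HR25}. Extremal arguments in an ordered group are used to prove
asphericity in \cite{BM}. The new step is the collapse across whiskers, that
is, Lemma~\ref{once} combined with Proposition~\ref{whisker}.

Sections \ref{sec:trees} and \ref{sec:direct} deal with prime LOTs, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}.
Section~\ref{sec:further}, on which the proof does not depend, treats local
indicability and some non-injective LOTs.

\section{Two trees in a prime LOT}\label{sec:trees}

In this section and the next, $\Lambda$ is a prime injective LOT with vertex
set $V$. Since $\Lambda$ has $|V|-1$ edges, exactly one vertex $r$ is not a
label. For $z\ne r$ let $e_z$ be the edge labeled $z$.

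\begin{lemma}\label{trees}
Suppose that $\Lambda$ has at least two edges. Then the two ends of each $e_z$
can be named $\alpha(z)$ and $\beta(z)$ so that the following graphs on $V$ are
both trees: the graph $A$ with an edge from $z$ to $\alpha(z)$ for each
$z\neq r$, and the graph $B$ with an edge from $z$ to $\beta(z)$ for each
$z\ne r$.
\end{lemma}

\begin{proof}
From each $z\ne r$ draw two arrows, one to each end of $e_z$. We claim that at
least two arrows leave every nonempty set $U\subseteq V-\{r\}$. The edges
$e_z$, $z\in U$, form a forest with $|U|$ edges, hence with at least $|U|+1$
vertices. If at most one arrow leaves $U$, this forest must be a tree with
vertex set $U\cup\{u\}$, in which $u$ is a leaf. This tree is a sub-LOT, so it
is all of $\Lambda$. Removing $u$ and its edge then leaves a proper sub-LOT
with at least one edge, a contradiction.

It follows that from every vertex there is a path of arrows to $r$ that avoids
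any one given arrow. Otherwise the set of vertices reachable without that arrow
would violate the claim.

We now color arrows red, one at a time, maintaining two conditions:
\begin{enumerate}
\item[(i)] the red arrows form a tree directed towards $r$, with vertex set
$R\ni r$;
\item[(ii)] from every vertex there is a path of uncolored arrows to $r$.
\end{enumerate}
Begin with $R=\{r\}$. Suppose that $R\ne V$, and let $d(v)$ be the length of a
shortest uncolored path from $v$ to $r$. Among the arrows from $V-R$ to $R$
choose $a\colon z\to u$ with $d(u)$ as large as possible. Follow a path from
$z$ to $r$ that avoids $a$ until it first meets $R$, say at $u'$. This part of
the path is uncolored, and $d(u')\le d(u)$ by the choice of $a$. A shortest
uncolored path from $u'$ to $r$ also avoids $a$, since otherwise its length
would exceed $d(u)$. So $z$ has an uncolored path to $r$ that avoids $a$, and
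coloring $a$ red preserves (i) and (ii).

When $R=V$, each $z\ne r$ emits exactly one red arrow. Let $\alpha(z)$ be its
head and $\beta(z)$ the head of the other arrow. Then $A$ is the red tree, and
$B$ is a tree because it has $|V|-1$ edges and is connected by (ii).
\end{proof}

If $\Lambda$ has only one edge $e_z$, its ends are $z$ and $r$, and we put
$\alpha(z)=r$ and $\beta(z)=z$. The graph $A$ is a tree in this case too.

\section{Directing the LOT-complex}\label{sec:direct}

For $z\ne r$ put $\hat z=z$ if $e_z$ starts at $\alpha(z)$, and
$\hat z=z^{-1}$ if it starts at $\beta(z)$. In both cases the relation
belonging to $e_z$ reads
\[
\alpha(z)\,\hat z=\hat z\,\beta(z).
\]
Put $\hat r=r$, except that $\hat r=r^{-1}$ if $\Lambda$ has a single edge
$e_z$ and $\hat z=z^{-1}$. We \emph{direct} each 1-cell $v$ of $K(\Lambda)$
along $\hat v$. Edges of coverings and of diagrams inherit their labels and
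directions from $K(\Lambda)$.

The 2-cell of $e_z$ is a square with two opposite sides labeled $z$, both
directed from the side $\alpha(z)$ to the side $\beta(z)$. Call a corner a
\emph{source} if both of its sides point away from it, and a \emph{sink} if
both point towards it. The square has exactly one source, at the tail of the
side $\alpha(z)$, and exactly one sink, at the head of the side $\beta(z)$; see
Figure~\ref{squares}. Thus the sources correspond bijectively to the edges of
$A$, and the two sides of a source are labeled by the two ends of its edge. The
sinks correspond to the edges of $B$ in the same way.

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\foreach \s in {0,6}{
 \draw (\s,0) rectangle (\s+2,2);
 \draw[->,thick] (\s+0.9,0)--(\s+1.1,0);
 \draw[->,thick] (\s+0.9,2)--(\s+1.1,2);
 \draw[->,thick] (\s,0.9)--(\s,1.1);
 \node[below] at (\s+1,0) {$z$};
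 \node[above] at (\s+1,2) {$z$};
 \node[left] at (\s,1) {$\alpha(z)$};
 \node[right] at (\s+2,1) {$\beta(z)$};
 \fill (\s,0) circle (3pt);
}
\draw[->,thick] (2,0.9)--(2,1.1);
\draw[->,thick] (8,1.1)--(8,0.9);
\draw[fill=white] (2,2) circle (3pt);
\draw[fill=white] (8,0) circle (3pt);
\end{tikzpicture}
\caption{\label{squares}The two possible directed squares, up to reflection,
with source $\bullet$ and sink $\circ$.}
\end{figure}

We use van Kampen's lemma in the following form \cite[Chapter V, \S\S1--2]{LS}.
If all relators of a presentation are cyclically reduced, then a nonempty
reduced word that represents $1$ is the boundary word of a \emph{reduced
diagram}. This is a finite contractible planar 2-complex, with edges labeled by
generators and faces by relators, in which no two faces are mirror images
across a common edge.

Let $\widetilde K$ be the universal covering of $K(\Lambda)$.

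\begin{lemma}\label{acyclic}
The 1-skeleton of $\widetilde K$ contains no directed cycle.
\end{lemma}

\begin{proof}
We must show that no nonempty product of the elements $\hat v$ is trivial in
$G(\Lambda)$. If $\Lambda$ has one edge $e_z$, then $G(\Lambda)$ is infinite
cyclic with generator $\hat z=\hat r$, and this is clear. Otherwise primeness
implies that no edge is labeled by one of its ends, so the relators are
cyclically reduced. A trivial product would then give a reduced diagram $D$
whose boundary is a directed closed path.

Every vertex $p$ of $D$ has both an incoming and an outgoing edge. This is
clear on the boundary. If $p$ is interior and all its edges are outgoing, then
all corners at $p$ are sources, and going around $p$ we trace a closed edge
path in $A$. Since $A$ is a tree, this path backtracks. At the backtrack two
copies of the same square are mirror images across a common edge, which is
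impossible in a reduced diagram. The tree $B$ excludes in the same way that all
edges at $p$ are incoming.

Assign to each source at $p$ the first of its two sides in the clockwise order
around $p$. Some outgoing edge is followed by an incoming one, and that edge is
assigned to no source. So there are fewer sources than outgoing edges at $p$.
Each face has one source and each edge has one tail, so summing over $p$ gives
\[
\#\,\text{faces}\ \le\ \#\,\text{edges}-\#\,\text{vertices}.
\]
This contradicts $\chi(D)=1$.
\end{proof}

The next lemma is all that we shall need to know about prime LOTs.

\begin{lemma}\label{once}
Let $F$ be a finite nonempty set of 2-cells of $\widetilde K$. There are a
vertex $q$ of $\widetilde K$ and a generator $v\in V$ such that the boundary
paths of the cells in $F$, taken together, enter or leave $q$ along an edge
labeled $v$ exactly once.
\end{lemma}

\begin{proof}
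The boundaries of the cells in $F$ form a finite graph without directed cycles.
Let $q$ be a vertex that has no incoming edge in this graph. All corners at $q$
of cells in $F$ are sources. A corner of $K(\Lambda)$ has only one lift at $q$,
so these sources correspond to distinct edges of $A$. These edges form a
nonempty forest. Let $v$ be a leaf of it.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A \emph{partition} of a LOT $\Gamma$ is a family $\{\Gamma_v\}_{v\in V}$ of
disjoint sub-LOTs that together contain all vertices. Its \emph{quotient} is
the LOT with vertex set $V$ obtained by shrinking each $\Gamma_v$ to a vertex
$v$ and replacing every label that lies in $\Gamma_v$ by $v$.

\begin{proposition}\label{whisker}
Let $\{\Gamma_v\}_{v\in V}$ be a partition of a LOT $\Gamma$ whose quotient
$\Lambda$ is prime and injective. Then each $G(\Gamma_v)\to G(\Gamma)$ is
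injective. If all $K(\Gamma_v)$ are aspherical, so is $K(\Gamma)$.
\end{proposition}

\begin{proof}
Take the disjoint union of the $K(\Gamma_v)$ and a new vertex $o$, and join $o$
to the vertex of each $K(\Gamma_v)$ by an edge $w_v$, a \emph{whisker}. For
each edge of $\Gamma$ outside the $\Gamma_v$ attach an \emph{outer} 2-cell
along its relator, where a letter $t^{\pm1}$ with $t\in\Gamma_v$ is read as the
loop $w_vt^{\pm1}w_v^{-1}$ and no cancellation is performed. Call the resulting
complex $X$. Shrinking the tree formed by the whiskers is a homotopy
equivalence $X\to K(\Gamma)$ that restricts to the inclusion on each
$K(\Gamma_v)$.

Sending every vertex of $\Gamma_v$ to $v$ defines an epimorphism
$\varphi\colon G(\Gamma)\to G(\Lambda)$. Let $\widehat X\to X$ be the covering
that belongs to $\ker\varphi$. The lifts of $o$, like the vertices of the
universal covering $\widetilde K$ of $K(\Lambda)$, are indexed by the elements
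$q\in G(\Lambda)$. Let $(q,v)$ be the lift of $w_v$ at $q$. For $t\in\Gamma_v$,
the lift of $w_vt^{\pm1}w_v^{-1}$ that starts at $q$ goes out along $(q,v)$,
follows a lift of $t^{\pm1}$, and comes back along $(qv^{\pm1},v)$. So the
outer cells of $\widehat X$ correspond to the 2-cells of $\widetilde K$, and an
outer cell runs over $(q,v)$ as often as the boundary of the corresponding cell
enters or leaves $q$ along an edge labeled $v$. By Lemma~\ref{once}, for every
finite nonempty set of outer cells there is a whisker over which their
boundaries, taken together, run exactly once.

For a finite set $F$ of outer cells, let $Y_F$ be the connected complex
obtained from $\widehat X$ by removing the interiors of all outer cells not in
$F$. Only outer cells run over whiskers. So if $F\ne\emptyset$, some cell of
$F$ can be collapsed across a whisker in $Y_F$. Repeating this with the
remaining cells, we collapse $Y_F$ onto a subcomplex obtained from
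$Y_\emptyset$ by deleting finitely many open whiskers. This subcomplex consists
of the components $L$ of the preimages of the $K(\Gamma_v)$, which are pairwise
disjoint, joined by a graph. Therefore
\begin{equation}\label{wedge}
Y_F\ \simeq\ \Bigl(\bigvee L\Bigr)\vee\Bigl(\bigvee S^1\Bigr),
\end{equation}
and each inclusion $L\to Y_F$ is $\pi_1$-injective.

By compactness, every map of a sphere or a disc to $\widehat X$ has its image
in some $Y_F$. If the $K(\Gamma_v)$ are aspherical, then so are their coverings
$L$, and by \eqref{wedge} so is every $Y_F$. Hence
$\pi_2(K(\Gamma))\cong\pi_2(\widehat X)=0$.

Finally, a loop in $K(\Gamma_v)$ that is null-homotopic in $X$ lifts to a loop
in some $L$ that is null-homotopic in some $Y_F$. The lift is then
null-homotopic in $L$, so the original loop is null-homotopic in $K(\Gamma_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of vertices. If there is only one, $K(\Gamma)$
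is a circle. Otherwise let $\Delta$ be any proper sub-LOT, possibly a single
vertex. There is a partition of $\Gamma$ into at least two parts, one of which
contains $\Delta$: take $\Delta$ and the vertices outside it. Choose such a
partition $\{\Gamma_v\}$ with as few parts as possible, and let $\Lambda$ be
its quotient.

The LOT $\Lambda$ is injective. Indeed, all vertices of $\Gamma_v$ but one are
labels of edges of $\Gamma_v$, so at most one further edge of $\Gamma$ has its
label in $\Gamma_v$. It is also prime. The preimage of a proper sub-LOT of
$\Lambda$ with at least one edge would be a proper sub-LOT of $\Gamma$ made up
of several parts, and merging these parts would contradict minimality.

By induction each $K(\Gamma_v)$ is aspherical, and $G(\Delta)$ injects into the
group of the part containing $\Delta$. Both assertions now follow from
Proposition~\ref{whisker}.
\end{proof}

\section{Further consequences}\label{sec:further}

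A group is \emph{locally indicable} if each nontrivial finitely generated
subgroup maps onto $\mathbb Z$. This property passes to subgroups, extensions
and free products. The group of a prime injective LOT is locally indicable:
with one edge it is $\mathbb Z$, and with more edges this follows from
\cite{HuR01} and \cite{Wise}, as recorded in \cite{HR23}. Other injective LOTs
are treated in \cite{HR23} under a restriction on their sub-LOTs, and in
\cite{HR25} under diagrammatic reducibility hypotheses. The unconditional
statement appears to be new.

\begin{theorem}
The group of every injective LOT is locally indicable.
\end{theorem}

\begin{proof}
We follow the induction of Section~\ref{sec:proof} and keep its notation. Since
$G(\Lambda)$ is locally indicable, it suffices to treat
$\ker\varphi=\pi_1(\widehat X)$, which is the direct limit of the groups
$\pi_1(Y_F)$. Each $\pi_1(L)$ is a subgroup of some $G(\Gamma_v)$, so each
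$\pi_1(Y_F)$ is locally indicable by \eqref{wedge} and induction.

Let $S\ne1$ be a finitely generated subgroup of $\pi_1(\widehat X)$. Represent
its generators by loops in $Y_\emptyset$, and let $S_F$ be the subgroup of
$\pi_1(Y_F)$ that these loops generate. Then $S$ is the direct limit of the
$S_F$, and all maps in this system are onto. The kernels of the maps
$S_\emptyset^{\rm ab}\to S_F^{\rm ab}$ form a directed family of subgroups of a
finitely generated abelian group, so one of them contains all the others. Hence
$S^{\rm ab}\cong S_F^{\rm ab}$ for some $F$. As $S_F$ is nontrivial, it maps
onto $\mathbb Z$, and therefore so does $S$.
\end{proof}

Proposition~\ref{whisker} does not require $\Gamma$ itself to be injective.
This yields the first part of \cite[Theorem 6.1]{HR17} without the assumptions
that the LOT is reduced and the sub-LOTs are maximal.

\begin{theorem}
Suppose that a LOT $\Gamma$ has a partition with injective quotient, all of
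whose parts have aspherical complexes. Then $K(\Gamma)$ is aspherical.
\end{theorem}

\begin{proof}
We use induction on the number of parts, the case of one part being trivial.
Among the partitions that are coarser than or equal to the given one and have
at least two parts, choose one with as few parts as possible. Its quotient is
prime by minimality. It is also the quotient of a partition of an injective
LOT, and hence injective. Each of the new parts has an aspherical complex by
induction, so Proposition~\ref{whisker} applies.
\end{proof}

\end{document}
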